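\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\sign}{sign}
\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\bJ{{\mathbf J}}
\newcommand\balpha{{\bm\alpha}}
\newcommand\bbeta{{\bm\beta}}
\newcommand\bxi{{\bm\xi}}
\newcommand{\sq}[3]{[\,#1\,|\,#2\,]_{#3}}
\renewcommand\setminus{\backslash}

\title[Cross ratios without the homotopy theorem]{Cross ratios of polymatroids\\ without Tutte's homotopy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

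\begin{document}

\begin{abstract}
We give short proofs of the two main structure theorems of Baker, Huh, Kim, Kummer and Lorscheid on representations of polymatroids over tracts. The first says that the universal pasture maps bijectively to the universal tract. We reduce it to one sign-free lemma on M-convex sets. The second presents the foundation by cross ratios and an explicit list of relations. Its known proofs depend, already for matroids, on Tutte's homotopy theorem. We replace that theorem by an induction in which two elements are deleted, and we use nothing beyond elementary matroid theory.
\end{abstract}

\maketitle

\section*{Introduction}

Tutte proved his homotopy theorem in 1958 in order to characterize regular matroids by excluded minors \cite{Tutte}. Dress and Wenzel gave this theory an algebraic form by attaching abelian groups to a matroid \cite{DW}. Wenzel showed that one of them, the inner Tutte group, is generated by cross ratios \cite{Wenzel91}, and Gelfand, Rybnikov and Stone found the relations \cite{GRS}. These results became the basis of Baker and Lorscheid's theory of foundations of matroids \cite{BL}.

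Baker, Huh, Kim, Kummer and Lorscheid extended the theory to discrete polymatroids \cite{BHKKL}. To a polymatroid $J$ they attach three tracts. The \emph{universal tract} $T_J$ is defined by all Pl\"ucker relations, the \emph{universal pasture} $P_J$ is defined by the $3$-term relations, and the \emph{foundation} $F_J$ is the part of $P_J$ that is invariant under rescaling. We reprove their two main structure theorems for all polymatroids, including matroids, where signs matter.

\subsection*{The comparison theorem}
The following is \cite[Theorem I]{BHKKL}, and Theorem~\ref{thm: comparison} below.

\begin{thmA}\label{thmA}
The canonical morphism $P_J\to T_J$ is a bijection.
\end{thmA}

The matroid case was known to Wenzel, see \cite[p.~39]{Wenzel96} and the discussion in \cite{BHKKL}. The proof in \cite{BHKKL} treats matroids by the theory of perfect tracts. It then assumes $-1=1$ and runs an exchange induction with two cases, each requiring several auxiliary Pl\"ucker relations. We keep the idea of an exchange induction, but apply it to a statement about lattice points (Lemma~\ref{lemma: ladder}). In that form the signs disappear, the symmetry $J\mapsto -J$ leaves one case, and the inductive step is one application of the $3$-term exchange property.

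\subsection*{Generators and relations}
The following is \cite[Theorem L]{BHKKL}. The list of relations is in Section~\ref{subsection: statement}, and the precise statement is Theorem~\ref{thm: presentation}.

\begin{thmA}\label{thmB}
The foundation $F_J$ is generated by the cross ratios of $J$, and the relations \textup{(CR$\sigma$)}, \textup{(CR$-$)}, \textup{(CR$+$)} and \textup{(CR0)--(CR5)} generate all relations between them.
\end{thmA}

This is the deeper of the two results. In \cite{BHKKL} it is deduced from the matroid case \cite[Theorem 4.21]{BL}, which rests on \cite{Tutte,DW,Wenzel91,GRS}. The most direct proof of the matroid case that we know of is due to Baker, Jin and Lorscheid \cite{BJL}. It needs Tutte's path theorem, his homotopy theorem, and a refined classification of the elementary cycles. We use none of these. Instead we prove two statements directly: a function on the bases is determined up to rescaling by its cross ratios, and every system of values satisfying the relations comes from such a function.

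\subsection*{Sources of the method}
Gerards proved Tutte's theorem on regular matroids without homotopy theory \cite{Gerards}, and Pendavingh and van Zwam extended his method to lifts of matrices over partial fields \cite{PvZ}. We take from them the deletion of two leaves of a spanning tree, the shortening of paths and cycles by pivots, and the appearance of the Fano plane as the last case. The use of chordless cycles to control rescaling goes back to Camion \cite{Camion}. In those papers a matrix supplies the values of all bases as determinants. Here there is no matrix and no addition. The new ingredient that replaces them is a relative rigidity statement (Proposition~\ref{prop: rigidity}), which lets us check the remaining cross ratios inside a proper minor. The idea of passing from matroids to polymatroids through the natural matroid is taken from \cite{BHKKL}.

\subsection*{Content outline}
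\begin{enumerate}
\item[\textbf{Part 1.}] We recall the definitions (Section~\ref{section: definitions}) and prove Theorem~\ref{thmA} (Section~\ref{section: comparison}).
\item[\textbf{Part 2.}] We state the relations (Section~\ref{section: relations}), prove rigidity and existence for matroids (Sections~\ref{section: rigidity} and~\ref{section: existence}), and deduce Theorem~\ref{thmB} (Section~\ref{section: polymatroids}). This part does not use Section~\ref{section: comparison}.
\end{enumerate}

\part{The universal tract and the universal pasture}

\section{Polymatroids and their tracts}\label{section: definitions}

\subsection{M-convex sets}
For $\alpha\in\Z^n$ and $i\in[n]$, we write $\alpha\pm i$ for $\alpha\pm\epsilon_i$. A \emph{polymatroid}, or \emph{M-convex set}, is a finite nonempty set $J\subseteq\Z^n$ of vectors with equal coordinate sums that satisfies the \emph{exchange axiom}: if $\alpha,\beta\in J$ and $\alpha_i<\beta_i$, then there is a $j$ with $\alpha_j>\beta_j$ such that $\alpha+i-j$ and $\beta-i+j$ are in $J$. Translates of $J$ and the set $-J$ are again M-convex. Matroids, given by their bases, are the M-convex subsets of $\{0,1\}^n$.

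\begin{lemma}\label{lemma: three terms}
Let $\alpha\in\Z^n$ and $i,j,k,l\in[n]$. It is impossible that exactly one of
\[
\{\alpha+i+j,\ \alpha+k+l\},\quad \{\alpha+i+k,\ \alpha+j+l\},\quad \{\alpha+i+l,\ \alpha+j+k\}
\]
is contained in $J$.
\end{lemma}

\begin{proof}
Suppose that the first pair is contained in $J$. If $\{i,j\}$ meets $\{k,l\}$, then this pair equals one of the other two. Otherwise, apply the exchange axiom to it.
\end{proof}

Let $\Omega_J$ be the set of tuples $(\alpha,i,j,k,l)$ with $\alpha\geq\inf J$ whose \emph{vertices}
\[
\alpha+i+k,\qquad \alpha+i+l,\qquad \alpha+j+k,\qquad \alpha+j+l
\]
lie in $J$. We denote such a tuple by $\sq{ij}{kl}\alpha$. It is \emph{degenerate} if $\alpha+i+j\notin J$ or $\alpha+k+l\notin J$, and it is a \emph{square} if $i\neq j$ and $k\neq l$. The vertices of a square have infimum $\alpha$ and supremum $\alpha+i+j+k+l$. Hence every square satisfies
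\begin{equation}\label{eq: bounds}
\inf J\ \leq\ \alpha\qquad\text{and}\qquad \alpha+i+j+k+l\ \leq\ \sup J
\end{equation}
automatically. In a matroid, the four indices of a square are distinct and lie outside $\alpha$.

\subsection{Pl\"ucker relations}
The tracts of $J$ depend only on $J-\inf J$. So we assume that $\inf J=0$, except in Lemma~\ref{lemma: ladder}. Let $r$ be the coordinate sum of the elements of $J$, and let $\omega=\sup J$. If $J$ is not a matroid, it is called \emph{proper}.

The \emph{content} of a word in the alphabet $[n]$ is the sum of the corresponding vectors $\epsilon_i$. A bold letter $\balpha$ denotes a word of content $\alpha$, and $\bJ$ is the set of words with content in $J$. Throughout, $G$ is a multiplicative abelian group with a distinguished element $-1$ of square $1$. A map $\rho\colon\bJ\to G$ is \emph{alternating} if exchanging two positions of a word multiplies its value by $-1$. Its \emph{cross ratios} are the elements
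\[
\rho\sq{ij}{kl}\alpha\ =\ \frac{\rho(\balpha ik)\,\rho(\balpha jl)}{\rho(\balpha il)\,\rho(\balpha jk)},
\]
which do not depend on the choice of $\balpha$.

Take alternating symbols $x_\bbeta$ for $\bbeta\in\bJ$, and put $x_\bbeta=0$ for all other words. The \emph{Pl\"ucker relations} are the formal sums
\begin{equation}\label{eq: Plucker}
\sum_{k=0}^s\ (-1)^k\, x_{\balpha i_0\dots\widehat{i_k}\dots i_s}\; x_{\balpha i_kj_2\dots j_s},
\end{equation}
where $2\leq s\leq r$, $\balpha\in[n]^{r-s}$, and $\balpha i_0\dots i_sj_2\dots j_s$ has content at most $\omega$. Permuting $i_0,\dots,i_s$ changes \eqref{eq: Plucker} only by a global sign. A Pl\"ucker relation is \emph{degenerate} if it has exactly two nonzero terms $y$ and $z$. In this case it imposes the equation $y=-z$.

\subsection{The three tracts}
A tract $F$ is specified by its unit group $F^\times$ and its null set, which is an ideal of the semiring $\N[F^\times]$. The definitions of \cite{BHKKL} read as follows in these terms.

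The unit group of the \emph{extended universal tract} $\widehat T_J$ is generated by $-1$ and the $x_\bbeta$, subject to $(-1)^2=1$, alternation, and the equations imposed by the degenerate Pl\"ucker relations. Its null set is generated by $1-1$ and all Pl\"ucker relations. The \emph{extended universal pasture} $\widehat P_J$ is defined in the same way, using only $s=2$. By \eqref{eq: bounds}, the equations imposed for $s=2$ are
\begin{equation}\label{eq: degenerate}
x\sq{ij}{kl}\alpha\ =\ 1\qquad\text{for all degenerate squares }\sq{ij}{kl}\alpha .
\end{equation}

Give $x_\bbeta$ the degree $(1,\beta)\in\Z\times\Z^n$. The tracts $T_J\subseteq\widehat T_J$ and $P_J\subseteq\widehat P_J$ consist of $0$ and the units whose degree has first component $0$. The foundation $F_J\subseteq\widehat P_J$ consists of $0$ and the units of degree $(0,0)$. The null sets of these three tracts are obtained by restriction.

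\section{The comparison map}\label{section: comparison}

\begin{thm}\label{thm: comparison}
The canonical morphisms $\widehat P_J\to\widehat T_J$ and $P_J\to T_J$ are bijections.
\end{thm}

For distinct $a,b\in[n]$, let $X=\{\xi\in\Z^n\mid \xi+a,\ \xi+b\in J\}$. Let $\sim$ be the equivalence relation on $X$ generated by $\alpha+i\sim\alpha+j$ for all degenerate squares $\sq{ij}{ab}\alpha$.

\begin{lemma}\label{lemma: ladder}
Let $J\subseteq\Z^n$ be M-convex and $\xi,\eta\in X$. Suppose that for every $i$ with $\xi_i>\eta_i$, we have $\eta+i\notin J$ or $\xi+a+b-i\notin J$. Then $\xi\sim\eta$.
\end{lemma}

\begin{proof}
We use induction on $\sum_i|\xi_i-\eta_i|$, for all $J$ at once. If $\xi\neq\eta$, choose $i$ with $\xi_i>\eta_i$. Replacing $(J,\xi,\eta)$ by $(-J,\,-\eta-a-b,\,-\xi-a-b)$ interchanges the two alternatives in the hypothesis. It does not affect the claim, because negation preserves degenerate squares. So we may assume that $\eta+i\notin J$.

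The exchange axiom for $\eta+a$ and $\xi+a$ gives a $j$ with $\eta_j>\xi_j$ such that $\eta'=\eta+i-j$ satisfies $\eta'+a\in J$. For $\alpha=\eta-j$, the set $J$ contains $\alpha+i+a$ and $\alpha+j+a$, but not $\alpha+i+j$. Hence Lemma~\ref{lemma: three terms} for the indices $i,j,a,k$ gives
\[
\eta'+k\in J\quad\Longleftrightarrow\quad\eta+k\in J\qquad\text{for every }k\in[n].
\]
The case $k=b$ shows that $\sq{ij}{ab}\alpha$ is a degenerate square, so $\eta'\sim\eta$. The equivalence also shows that $(\xi,\eta')$ inherits the hypothesis. As $\eta'$ is closer to $\xi$, we get $\xi\sim\eta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: comparison}]
It suffices to show that the equation imposed by a degenerate relation \eqref{eq: Plucker} holds in $\widehat P_J^\times$. We may assume that the nonzero terms are those with $k=0$ and $k=1$. Put $a=i_0$ and $b=i_1$. If $a=b$, the equation is trivial. Otherwise, define $h\colon X\to\widehat P_J^\times$ by $h(\xi)=x_{\bxi a}/x_{\bxi b}$, which does not depend on the order of the letters of $\bxi$. The equation to be proved is $h(\xi)=h(\eta)$, where
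\[
\xi\ =\ \alpha+i_2+\dots+i_s\qquad\text{and}\qquad\eta\ =\ \alpha+j_2+\dots+j_s .
\]
If $\xi_i>\eta_i$, then $i=i_k$ for some $k\geq2$, and the vanishing of the $k$-th term is the hypothesis of Lemma~\ref{lemma: ladder}. So $\xi\sim\eta$. By \eqref{eq: degenerate}, $h$ is constant on equivalence classes.
\end{proof}

\part{The foundation}

\section{Relations between cross ratios}\label{section: relations}

\subsection{The presentation}\label{subsection: statement}

\begin{df}
A \emph{system} on $J$ is a map $c\colon\Omega_J\to G$ that satisfies the following relations whenever the tuples in them belong to $\Omega_J$. In (CR$\sigma$), (CR1) and (CR2), the tuple $\sq{ij}{kl}\alpha$ is assumed to be non-degenerate.
\begin{enumerate}[leftmargin=4.5em,itemsep=2pt]
\item[(CR$\sigma$)] $c\sq{ij}{kl}\alpha=c\sq{kl}{ij}\alpha=c\sq{ji}{lk}\alpha=c\sq{lk}{ji}\alpha$.
\item[(CR$-$)] $-1=1$ in $G$ if $J$ is proper, or if the Fano matroid $F_7$ or its dual is a minor of $J$.
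\item[(CR0)] $c\sq{ij}{kl}\alpha=1$ if $\sq{ij}{kl}\alpha$ is degenerate.
\item[(CR1)] $c\sq{ij}{kl}\alpha\cdot c\sq{ij}{lk}\alpha=1$.
\item[(CR2)] $c\sq{ij}{kl}\alpha\cdot c\sq{ik}{lj}\alpha\cdot c\sq{il}{jk}\alpha=-1$.
\item[(CR3)] $c\sq{ij}{kl}\alpha\cdot c\sq{ij}{lm}\alpha\cdot c\sq{ij}{mk}\alpha=1$.
\item[(CR4)] $c\sq{ij}{kl}{\alpha+m}\cdot c\sq{ij}{lm}{\alpha+k}\cdot c\sq{ij}{mk}{\alpha+l}=1$.
\item[(CR5)] $c\sq{ij}{kl}{\alpha+p}=c\sq{ij}{kl}{\alpha+q}$ if these two tuples are non-degenerate, while $\sq{kl}{pq}{\alpha+i}$ and $\sq{kl}{pq}{\alpha+j}$ are degenerate.
\end{enumerate}
A \emph{solution} of $c$ is an alternating map $\rho\colon\bJ\to G$ whose cross ratios are the values of $c$.
\end{df}

\begin{thm}\label{thm: presentation}
Let $C_J$ be the abelian group generated by $-1$ and symbols $c\sq{ij}{kl}\alpha$, one for each tuple in $\Omega_J$, subject to $(-1)^2=1$ and the relations above. Then $c\sq{ij}{kl}\alpha\mapsto x\sq{ij}{kl}\alpha$ defines an isomorphism $C_J\to F_J^\times$. The null set of $F_J$ is generated by $1-1$ and the sums
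\begin{equation}\tag{CR$+$}
x\sq{ij}{kl}\alpha\ +\ x\sq{ik}{jl}\alpha\ -\ 1
\end{equation}
for the non-degenerate tuples with $\alpha+i+j+k+l\leq\omega$.
\end{thm}

By (CR0), the non-degenerate cross ratios suffice as generators.

\begin{rem}
The bound in (CR$+$) is automatic unless three indices coincide. In \cite{BHKKL} it is part of the definition of a weak representation, but it is not repeated in the definition of $\widehat P_J$ or in (CR$+$). If one drops it in both places, the unit groups and the proof below do not change.
\end{rem}

By (CR$\sigma$), (CR0) and (CR1), every system has the following \emph{symmetries} on all of $\Omega_J$. Exchanging $i$ with $j$, or $k$ with $l$, inverts the value, and exchanging $ij$ with $kl$ preserves it. If $k=l$, the value therefore has square $1$. It also has cube $1$ by (CR3), so it is $1$. The same holds if $i=j$. Thus only squares need to be considered.

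The cross ratios of every alternating map satisfy the symmetries, (CR2), (CR3), (CR4), and the identity
\begin{equation}\label{eq: cube}
\frac{\rho\sq{ij}{kl}{\alpha+p}}{\rho\sq{ij}{kl}{\alpha+q}}\ =\ \frac{\rho\sq{kl}{pq}{\alpha+i}}{\rho\sq{kl}{pq}{\alpha+j}},
\end{equation}
as one sees by expanding the definitions.

\subsection{Minors and duality}
Let $M$ be a matroid on $E$. We identify the bases of a minor $M/I\setminus D$, where $I$ is independent and $D$ is coindependent, with the bases of $M$ that contain $I$ and avoid $D$. Systems restrict to minors. So do solutions, after fixing an order of $I$.

Taking complements of vertices matches the square $\sq{ij}{kl}\alpha$ of $M$ with the square $\sq{ij}{kl}{\alpha^*}$ of $M^*$, where $\alpha^*=E-\alpha-\{i,j,k,l\}$. This preserves degeneracy, interchanges (CR3) and (CR4), and preserves the other relations. (The instances with repeated indices follow from the symmetries.) So systems on $M$ correspond to systems on $M^*$. For an alternating map $\rho$ on $M$, put $\rho^*(\bbeta^*)=\sign(\bbeta^*\bbeta)\,\rho(\bbeta)$, where $\beta^*=E-\beta$. Then $\rho$ and $\rho^*$ have equal cross ratios on matching squares, because opposite vertices contribute equal signs. So solutions correspond as well.

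\begin{lemma}\label{lemma: closure}
For a system $c$ on a matroid, the value $c\sq{ij}{kl}\alpha$ depends on $\alpha$ only through its closure.
\end{lemma}

\begin{proof}
Any two bases of a flat are joined by single exchanges. So consider independent sets $\alpha+p$ and $\alpha+q$ with the same closure, where $p\neq q$. The tuples $\sq{ij}{kl}{\alpha+p}$ and $\sq{ij}{kl}{\alpha+q}$ are both degenerate or both non-degenerate. In the first case use (CR0). In the second case (CR5) applies, since $\alpha+p+q$ is dependent.
\end{proof}

\subsection{The relations hold in the foundation}

\begin{lemma}\label{lemma: relations hold}
The cross ratios $x\sq{ij}{kl}\alpha\in F_J^\times$ form a system.
\end{lemma}

\begin{proof}
Relation (CR0) is \eqref{eq: degenerate}, and (CR5) follows from it by \eqref{eq: cube}. Only (CR$-$) remains. If $J$ is proper, some word in $\bJ$ repeats a letter, and alternation gives $-1=1$.

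Otherwise, after restricting and dualizing, we have an alternating map $x$ on $F_7$ that satisfies \eqref{eq: degenerate}. Let the lines be $234$, $315$, $126$, $147$, $257$, $367$ and $456$. For points $k,l$ off a line, \eqref{eq: degenerate} says that $x_{uvk}/x_{uvl}$ is the same for all distinct $u,v$ on the line. Call this ratio $\lambda(k,l)$ for the line $456$. The lines $147$ and $234$ give
\[
x_{172}/x_{173}\ =\ x_{142}/x_{143}\ =\ x_{452}/x_{453}\ =\ \lambda(2,3).
\]
By the symmetry $(123)(456)$, also $x_{273}/x_{271}=\lambda(3,1)$ and $x_{371}/x_{372}=\lambda(1,2)$. The product of these three equations is $-1=1$.
\end{proof}

\section{Rigidity}\label{section: rigidity}

\subsection{Fundamental graphs}
For a basis $B$ of a matroid $M$, the \emph{fundamental graph} $\Gamma_B$ has vertex set $E$, and an edge $uv$ whenever $u\in B$, $v\notin B$ and $B-u+v$ is a basis. We use the following standard facts; see \cite{Oxley} or \cite[Section 2]{PvZ}. The neighbors of $v\notin B$ are the other elements of its fundamental circuit. The graph is connected if and only if $M$ is. Dualizing does not change the graph. Contracting an element of $B$, or deleting an element outside $B$, removes the corresponding vertex.

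\begin{lemma}\label{lemma: pivot}
Let $Z$ be a chordless path in $\Gamma_B$, or a chordless cycle of length at least $6$. Let $l,p,k,q$ be consecutive vertices of $Z$, and let $B'=B\triangle\{p,k\}$. Then $\Gamma_{B'}$ contains the edge $lq$ and every edge of $Z$ that avoids $p$ and $k$.
\end{lemma}

\begin{proof}
We may assume that $p\in B$. Let $u\in B-p$ and $v\notin B+k$ be vertices of $Z$. By Lemma~\ref{lemma: three terms} with $\alpha=B-u-p$, it is impossible that exactly one of the statements
\[
uv\in\Gamma_B,\qquad uv\in\Gamma_{B'},\qquad \text{both } uk,\,pv\in\Gamma_B
\]
is true. The third is true precisely for $(u,v)=(q,l)$, and then the first is false.
\end{proof}

\subsection{Functions with trivial cross ratios}
The quotient of two alternating maps is a function $\phi\colon J\to G$, whose cross ratios are defined by the same formula. We say that $\phi$ is \emph{trivial} on a square if its cross ratio there is $1$, and that $\phi$ is \emph{monomial} if $\phi(\beta)=t_0\prod_i t_i^{\beta_i}$ for some $t_0,\dots,t_n\in G$. Monomial functions are trivial on all squares. \emph{Rescaling} means multiplying by a monomial function.

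\begin{prop}\label{prop: rigidity}
Let $S$ be a coindependent set of a matroid $M$ with $|S|\leq2$, and call a basis \emph{low} if it avoids $S$. Let $\phi$ be a $G$-valued function on the bases that is trivial on every square with a low vertex, and on every square $\sq{ij}{kl}\alpha$ with $\{k,l\}=S$. Then $\phi$ is monomial.
\end{prop}

For $S=\emptyset$, this shows that two solutions of a system on $M$ differ by a rescaling.

\begin{proof}
For a low basis $B$, give the edge $uv$ of $\Gamma_B$ the weight $w(uv)=\phi(B-u+v)/\phi(B)$. We claim that the alternating product of the weights along every cycle is $1$. Let $Z$ be a shortest counterexample, over all low $B$. Then $Z$ is chordless.

Suppose that $Z$ has four vertices, $u,u'\in B$ and $v,v'\notin B$. Its product is, up to inversion, the cross ratio of $\phi$ on $\sq{uu'}{vv'}{B-u-u'}$. This square has a low vertex unless $\{v,v'\}=S$. In both cases the product is $1$.

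So $Z$ has at least six edges, and at most four of them meet $S$. Choose consecutive vertices $l,p,k,q$ with $p\in B$ and $k\notin S$. Then $B'=B-p+k$ is low. By Lemma~\ref{lemma: pivot}, replacing $l,p,k,q$ by the edge $lq$ gives a shorter cycle in $\Gamma_{B'}$. Since $\phi$ is trivial on the squares with vertex $B$, the weights $w'$ for $B'$ satisfy
\[
w'(ql)\ =\ w(pl)\,w(qk)\,/\,w(pk),\qquad\text{and}\qquad w'(uv)\ =\ w(uv)
\]
for the other edges $uv$ of the new cycle. So the new cycle has the same product as $Z$. This contradiction proves the claim.

Fix a low basis $B$. By the claim, there are $t_u\in G$ with $w(uv)=t_v/t_u$ on all edges. After rescaling, $\phi$ is therefore $1$ on $B$ and on all bases adjacent to $B$. By Lemma~\ref{lemma: three terms}, a basis at distance $2$ from $B$ forms a square with $B$ and two bases adjacent to $B$. So $\phi$ is $1$ there too. In particular, $\phi$ is $1$ on every low basis adjacent to $B$ and on all its neighbors, and we can repeat the argument from there. The low bases are the bases of $M\setminus S$, so they are connected by single exchanges. Every basis is within distance $2$ of a low one. Hence $\phi=1$.
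\end{proof}

\section{Existence of solutions}\label{section: existence}

\begin{prop}\label{prop: existence}
Every system $c$ on a matroid $M$ has a solution.
\end{prop}

The proof takes up this section. We use induction on $|E|$, so $c$ has a solution on every proper minor of $M$.

\subsection{First reductions}
Suppose that $|E|\leq4$. If there is no square, any alternating map will do. Otherwise $M$ has rank $2$ and a square $\sq{ij}{kl}\emptyset$, and we choose $\rho(ik)$ to give it the right cross ratio. Up to symmetry there are further squares only if $M=U_{2,4}$. In that case we choose $\rho(ij)$ to match $\sq{ik}{lj}\emptyset$, and (CR2) takes care of the third square.

Suppose that $M=M_1\oplus M_2$ with both summands nonempty. Realize each summand as a minor by contracting a basis of the other, and take solutions $\rho_1$ and $\rho_2$. Let $\rho$ be the alternating map with $\rho(\bbeta_1\bbeta_2)=\rho_1(\bbeta_1)\rho_2(\bbeta_2)$. In any square, $i$ and $j$ lie in one summand, and so do $k$ and $l$. If these summands differ, the square is degenerate and $\rho$ has cross ratio $1$ on it. If they agree, the cross ratio of $\rho$ is the value of $c$ by Lemma~\ref{lemma: closure}. So $\rho$ is a solution.

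From now on, $M$ is connected and $|E|\geq5$.

\subsection{Two elements}\label{subsection: two elements}
Some fundamental graph of $M$ has a vertex of degree at least $3$. Indeed, if $\Gamma_B$ has none, it is a path or an even cycle, so it contains a chordless path $v_1\dots v_5$. After exchanging $v_2$ and $v_3$, the vertex $v_4$ is adjacent to $v_2$, and by Lemma~\ref{lemma: pivot} also to $v_1$ and $v_5$.

Such a graph has a spanning tree with at least three leaves. Two leaves $e,f$ lie on the same side of the bipartition. After dualizing if necessary, they lie outside the basis. Then
\[
\{e,f\}\text{ is coindependent and }M\setminus\{e,f\}\text{ is connected.}
\]

Two matroids need a separate word. If $M\cong F_7$, then all squares are degenerate and $-1=1$, so the constant map $1$ is a solution. We exclude this case. If $M$ is the non-Fano matroid $F_7^-$, we choose $e$ and $f$ anew, as two of the points that lie on three $3$-point lines. Then $M\setminus\{e,f\}$ is still connected of rank $3$, and it has only one $3$-point line.

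Take solutions on $M\setminus e$ and $M\setminus f$. By Proposition~\ref{prop: rigidity}, we can rescale one of them so that they agree on $M\setminus\{e,f\}$. Together they define an alternating map $\rho$ on the bases that do not contain both $e$ and $f$.

Call a square \emph{good} if $\rho$ is defined on its vertices and has the cross ratio prescribed by $c$. All squares of $M\setminus e$ and $M\setminus f$ are good. Goodness is invariant under the symmetries. If two of the three squares in (CR2), (CR3) or (CR4) are good, then so is the third.

\subsection{Squares between the two deletions}

\begin{lemma}\label{lemma: middle squares}
Every square $\sq{ij}{ef}\alpha$ is good.
\end{lemma}

\begin{proof}
We begin with two sufficient conditions. Put $B=\alpha+i+j$.

\smallskip\noindent
(a) \emph{The square is good if $\alpha+i+k$ and $\alpha+j+k$ are bases for some $k\notin\{e,f\}$.}

This is (CR3), applied with the good squares $\sq{ij}{fk}\alpha$ and $\sq{ij}{ke}\alpha$.

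\smallskip\noindent
(b) \emph{The square is good if $B$ is a basis and $\Gamma_B-e-f$ contains a path $Z$ from $i$ to $j$ that misses one of its vertices.}

Let $N$ be the proper minor on $Z\cup\{e,f\}$ obtained by contracting the other elements of $B$ and deleting the rest. Let $\rho_N$ be a solution on $N$, and put $\phi=\rho/\rho_N$. By Proposition~\ref{prop: rigidity}, $\phi$ is monomial on $N\setminus f$, with coefficients $s_u$, and on $N\setminus e$, with coefficients $t_u$. Each edge $uv$ of $Z$ satisfies $s_v/s_u=\phi(B-u+v)/\phi(B)=t_v/t_u$. Hence $\phi\sq{ij}{ef}\alpha=(s_i/s_j)(t_j/t_i)=1$, which proves (b).

\smallskip
If $B$ is not a basis, then $i$ and $j$ are parallel in $M/\alpha$. Extend $\alpha+i$ to a basis $\alpha+i+k$ that avoids $e$ and $f$, and apply (a). So let $B$ be a basis, and let $Z$ be a shortest path from $i$ to $j$ in the connected graph $\Gamma_B-e-f$. Its length is even. If the length is $2$, then (a) applies. By (b), we may assume that $Z$ is the whole graph $\Gamma_B-e-f$.

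\medskip\noindent\textbf{Case 1:} $Z$ has length at least $6$. Write $Z=(i,l,p,k,q,\dots,j)$, so that $p,q\in\alpha$. The fundamental circuit of $k$ is $\{p,k,q\}$. Hence $\alpha'=\alpha-p+k$ has the same closure as $\alpha$. By Lemma~\ref{lemma: pivot}, the fundamental graph of $\alpha'+i+j$ contains the path $(i,l,q,\dots,j)$, which misses $p$. So $\sq{ij}{ef}{\alpha'}$ is good by (b).

The value of $c$ on this square equals its value on $\sq{ij}{ef}\alpha$, by Lemma~\ref{lemma: closure}. The same is true for $\rho$ by \eqref{eq: cube}, because $\sq{ij}{pk}{\alpha-p+e}$ and $\sq{ij}{pk}{\alpha-p+f}$ are good and degenerate. So $\sq{ij}{ef}\alpha$ is good.

\medskip\noindent\textbf{Case 2:} $Z=(i,i',p,j',j)$. Then $M$ has rank $3$ and $\alpha=\{p\}$. The matroid $M\setminus\{e,f\}$ consists of the two lines $\{p,i,i'\}$ and $\{p,j,j'\}$. Neither $e$ nor $f$ lies on these lines, since $\sq{ij}{ef}p$ is a square.

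By (a), the squares $\sq{ii'}{ef}p$ and $\sq{jj'}{ef}p$ are good. By (CR3), it therefore suffices to find one good square $\sq{uv}{ef}p$ with $u\in\{i,i'\}$ and $v\in\{j,j'\}$. Suppose that one of the four lines $uv$ contains neither $e$ nor $f$. Then (CR4) relates the three squares
\[
\sq{ef}{uv}p,\qquad\sq{ef}{vp}u,\qquad\sq{ef}{pu}v .
\]
The second is good by (a), with $k$ the other element of $\{j,j'\}$. The third is good by (a), with $k$ the other element of $\{i,i'\}$. So the first is good.

Otherwise, each of the four lines contains $e$ or $f$. Two of these lines that share a point $u$ or $v$ cannot both contain $e$, as $e$ would then be parallel to that point. The same holds for $f$. So one of $e,f$ lies on $ij$ and $i'j'$, and the other lies on $ij'$ and $i'j$. Thus $M$ is $F_7$ or $F_7^-$, according to whether $p,e,f$ are collinear or not. We excluded $F_7$. For $F_7^-$, our choice of $e$ and $f$ does not leave two $3$-point lines. So this situation does not occur.
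\end{proof}

\subsection{The remaining bases}
Let $\alpha+e+f$ be a basis. Call a pair $(i,j)$ of elements outside $\{e,f\}$ \emph{admissible} if $\sq{ei}{fj}\alpha$ is a square. This means that $\{e,j\}$, $\{i,f\}$ and $\{i,j\}$ are bases of $M/\alpha$. Admissible pairs exist: extend $\alpha$ to a basis that avoids $e$ and $f$, and apply Lemma~\ref{lemma: three terms}. Choose one, and define $\rho(\balpha ef)$ so that its square is good. Doing this for every $\alpha$ defines an alternating map $\rho$ on all of $M$.

\begin{lemma}\label{lemma: top squares}
The square of every admissible pair is good.
\end{lemma}

\begin{proof}
Call two admissible pairs equivalent if their squares are both good or both not good. The pairs $(i,j)$ and $(i,j')$ are equivalent by (CR3), since $\sq{ei}{jj'}\alpha$ lies in $M\setminus f$. In the same way, $(i,j)$ and $(i',j)$ are equivalent.

Now take any two admissible pairs $(i,j)$ and $(i',j')$. If $\{i,j'\}$ or $\{i',j\}$ is a basis of $M/\alpha$, then they are equivalent through $(i,j')$ or $(i',j)$. Otherwise $i$ is parallel or equal to $j'$ in $M/\alpha$, and $i'$ is parallel or equal to $j$. Then $(j,i)$ and $(j,j')$ are admissible, so $(j,i)$ is equivalent to $(i',j')$. Finally, (CR2) relates the squares
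\[
\sq{ei}{fj}\alpha,\qquad\sq{ef}{ji}\alpha,\qquad\sq{ej}{if}\alpha,
\]
and the middle one is good by Lemma~\ref{lemma: middle squares}. So $(i,j)$ is equivalent to $(j,i)$.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop: existence}]
A square with a vertex that avoids $e$ and $f$ lies in $M\setminus e$ or $M\setminus f$, or belongs up to symmetry to an admissible pair. So all such squares are good.

Consider a square that lies in neither $M\setminus e$ nor $M\setminus f$. The union of its vertices consists of $e$, $f$ and $r$ further elements. The matroid $M\setminus\{e,f\}$ is connected, so it has no coloops, and hence it has more than $r$ elements. Choose an element $g$ of it outside this union. Then the square lies in $M\setminus g$, and $S=\{e,f\}$ is coindependent in $M\setminus g$.

Let $\rho_g$ be a solution on $M\setminus g$. By the first paragraph and Lemma~\ref{lemma: middle squares}, the function $\rho/\rho_g$ satisfies the hypothesis of Proposition~\ref{prop: rigidity} for $S$. So it is monomial, and our square is good.
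\end{proof}

\section{From matroids to polymatroids}\label{section: polymatroids}

\subsection{The natural matroid}

\begin{prop}\label{prop: polymatroids}
Let $J$ be a polymatroid.
\begin{enumerate}
\item A function $J\to G$ that is trivial on all squares is monomial.
\item Every system on $J$ has a solution.
\end{enumerate}
\end{prop}

\begin{proof}
By Propositions~\ref{prop: rigidity} and~\ref{prop: existence}, we may assume that $J$ is proper. Let $E$ be a disjoint union of sets $E_i$ of size $\omega_i$, and let $\theta\colon\Z^E\to\Z^n$ send the elements of $E_i$ to $\epsilon_i$. The \emph{natural matroid} $N$ has as bases the sets $B\subseteq E$ with $\theta(B)\in J$. Its exchange axiom follows from that of $J$: exchange inside $E_i$ if possible, and otherwise use the axiom for $J$.

A square of $N$ is degenerate if and only if its image in $\Omega_J$ is. By \eqref{eq: bounds}, every square of $J$ is the image of a square of $N$. If $\omega_i>0$, then $J$ has an element with $i$-th coordinate $1$, because $\inf J=0$. So there is a set $\gamma_i\subseteq E-E_i$ such that $\gamma_i+u$ is a basis for every $u\in E_i$.

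(1) If $\phi$ is trivial on all squares, then so is $\phi\circ\theta$. By Proposition~\ref{prop: rigidity}, $\phi\circ\theta$ is monomial, with coefficients $t_u$. Evaluating at the bases $\gamma_i+u$ shows that $t_u$ is constant on $E_i$. So $\phi$ is monomial.

(2) A system $c$ on $J$ pulls back to a system on $N$, which has a solution $\rho$ by Proposition~\ref{prop: existence}. As $-1=1$, we can regard $\rho$ as a function on bases. Rescale it by $t_u=\rho(\gamma_i+u)^{-1}$ for $u\in E_i$. Then $\rho(\gamma+u)/\rho(\gamma+v)=1$ for $\gamma=\gamma_i$ and distinct $u,v\in E_i$.

The sets $\gamma$ for which this ratio is defined are the bases of $N/u\setminus v$, so they are connected by single exchanges. An exchange multiplies the ratio by a cross ratio $\rho\sq{uv}{kl}\alpha$. This is a value of $c$ on a tuple whose first two indices are equal, so it is $1$. Hence the ratio is always $1$, and $\rho(B)$ depends only on $\theta(B)$. The induced function on $J$ is a solution of $c$.
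\end{proof}

\subsection{Proof of the presentation}

\begin{proof}[Proof of Theorem~\ref{thm: presentation}]
By Lemma~\ref{lemma: relations hold}, the homomorphism $\pi\colon C_J\to F_J^\times$ is well defined. Let $H$ be its image. The symbols $x_\bbeta$ define a function $J\to\widehat P_J^\times/H$ that is trivial on all squares. It is monomial by Proposition~\ref{prop: polymatroids}(1). Hence every unit of degree $(0,0)$ lies in $H$, and $\pi$ is surjective.

The generators of $C_J$ form a system with values in $C_J$. By Proposition~\ref{prop: polymatroids}(2), it has a solution $\rho$. This map is alternating, and it satisfies \eqref{eq: degenerate} by (CR0). So $x_\bbeta\mapsto\rho(\bbeta)$ defines a homomorphism $\psi\colon\widehat P_J^\times\to C_J$. The composition $\psi\circ\pi$ fixes all generators, so $\pi$ is injective.

Finally, a nonzero $3$-term Pl\"ucker relation has two or three nonzero terms, by Lemma~\ref{lemma: three terms}. In the first case it is a unit multiple of $1-1$. In the second case it is a unit multiple of a sum (CR$+$), and every sum (CR$+$) arises in this way. Thus every null sum of $\widehat P_J$ is a sum of unit multiples of these elements, whose terms lie in $F_J$. There is no cancellation in $\N[\widehat P_J^\times]$. So if all terms of the null sum lie in $F_J$, then so do the multipliers.
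\end{proof}

\end{document}
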